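\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}

\newcommand{\spn}{\mathsf{span}}
\newcommand{\ini}{\mathsf{in}}
\newcommand{\ter}{\mathsf{ter}}
\newcommand{\otp}{\mathsf{otp}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\res}{\mathbin{\upharpoonright}}

\title{Wasteful linkages and hindrances in tame matroids}
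\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{hindrance, linkage, web, tame matroid, uniform matroid}
\subjclass[2020]{Primary: 05B35, 05C63. Secondary: 03E05, 03E50, 05C40}

\begin{document}
\begin{abstract}
Jo\'o proved that a web with a wasteful partial linkage is hindered, and later proved the analogous statement for two finitary matroids. We give a common generalization in which the matroids need only be tame, meaning that every circuit meets every cocircuit in a finite set. The hindrance we find leaves unused as many sources as can be guaranteed. We also show that tameness cannot be omitted: under the Generalized Continuum Hypothesis the statement fails for a pair of matroids of size $\aleph_1$, either one of which can be taken to be a partition matroid.
\end{abstract}
\maketitle

\section{Introduction}
A web $(D,A,B)$ consists of a digraph $D$ of any cardinality, a set $A$ of vertices without ingoing edges and a set $B$ of vertices without outgoing edges. It is hindered if some system of disjoint paths links a proper subset of $A$ onto an $AB$-separator. The proofs of the infinite versions of the theorems of K\"onig \cite{Ah} and Menger \cite{AB} depend on producing such systems from weaker obstructions. The simplest of these is a \emph{wasteful partial linkage}: a set $\cP$ of disjoint $AB$-paths whose sets $\ini(\cP)$ and $\ter(\cP)$ of initial and terminal vertices satisfy $|B\setminus\ter(\cP)|<|A\setminus\ini(\cP)|$. Jo\'o \cite[Theorem 1.1]{J1} showed that every web with a wasteful partial linkage is hindered.

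Aharoni and Ziv \cite{AZ} carried hindrances over to matroid intersection. A pair $(M,N)$ of matroids on a common ground set is \emph{hindered} if some $M$-independent set $H$ is independent but not spanning in $N.\spn_M(H)$. Jo\'o conjectured in \cite{J1}, and proved in \cite[Theorem 1.2]{J2}, that a pair of \emph{finitary} matroids is hindered whenever it has a common independent set $I$ with $r(M/I)<r(N/I)$. This is the strongest earlier result of this kind known to us.

Our aim is to find out how far this principle extends among general infinite matroids \cite{BDKPW}, whose circuits may be infinite. A matroid is \emph{tame} \cite{BCwild} if all its circuit-cocircuit intersections are finite. Finitary and cofinitary matroids are tame, and tameness is preserved by duals, minors and direct sums.

We treat linkages and matroids together. A \emph{matroidal web} is a web $(D,A,B)$ with a matroid $N$ on $A$ and a matroid $M$ on $B$. A set $\cP$ of disjoint $AB$-paths is an \emph{independent partial linkage} if $\ini(\cP)$ is $N$-independent and $\ter(\cP)$ is $M$-independent. A \emph{wave} is a pair $(X,\cH)$, where $X\subseteq A$ and $\cH$ is a set of disjoint paths starting in $X$, such that
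\begin{itemize}
\item $\ini(\cH)$ is independent in $N.X$ and $B\cap\ter(\cH)$ is independent in $M$;
\item every $XB$-path meets $\ter(\cH)$ or ends in $\spn_M(B\cap\ter(\cH))$.
\end{itemize}
The wave is a \emph{hindrance} if $\ini(\cH)$ does not span $N.X$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\cP$ be an independent partial linkage in a matroidal web whose matroids $M$ and $N$ are tame, and let $J$ be a base of $N/\ini(\cP)$. Then there are a wave $(X,\cH)$ and a set $J'\subseteq (J\cap X)\setminus\ini(\cH)$ such that $\ini(\cH)\cup J'$ is independent in $N.X$ and
\[ |J\setminus J'|\le r(M/\ter(\cP)). \]
In particular, if $r(M/\ter(\cP))<r(N/\ini(\cP))$, then there is a hindrance.
\end{theorem}

The bound is optimal. Indeed, suppose that $D$ has no edges, $A=B$, $\cP=\emptyset$, $N$ is free and $M$ consists of loops and coloops. Then $J'$ contains no coloop of $M$. Taking free matroids in Theorem~\ref{thm:main} gives a quantitative form of the theorem of \cite{J1}, and taking an edgeless digraph extends the theorem of \cite{J2}.

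\begin{corollary}\label{cor:web}
For every set $\cP$ of disjoint $AB$-paths in a web, some subset of $A$ containing at most $|B\setminus\ter(\cP)|$ vertices outside $\ini(\cP)$ can be linked onto an $AB$-separator.
\end{corollary}

\begin{corollary}\label{cor:matroid}
If two tame matroids $M$ and $N$ on the same ground set have a common independent set $I$ with $r(M/I)<r(N/I)$, then $(M,N)$ is hindered.
\end{corollary}

When $r(M/I)$ is finite, tameness is not needed. It is natural to ask whether it is ever needed, at least under the Generalized Continuum Hypothesis, where all bases of a matroid have the same size by a theorem of Higgs \cite{Hi}. It is needed already for the smallest remaining pair of ranks.

\begin{theorem}\label{thm:wild}
Assume $2^{\aleph_0}=\aleph_1$ and $2^{\aleph_1}=\aleph_2$. There is an unhindered pair $(M,N)$ of matroids on a set of size $\aleph_1$ with a common independent set $I$ such that every base of $M/I$ has size $\aleph_0$ and every base of $N/I$ has size $\aleph_1$. Either one of $M$ and $N$ can be chosen to be a direct sum of copies of $U_{1,2}$.
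\end{theorem}

The intersection conjecture for general matroids was recently refuted in ZFC by a countable example \cite{OA}. No countable example can serve for Theorem~\ref{thm:wild}, since on a countable ground set $r(M/I)<r(N/I)$ forces $r(M/I)$ to be finite.

The proof of Theorem~\ref{thm:main} builds on Aharoni's popular vertices \cite{Ah} and their matroidal version in \cite{J2}. From the latter we also take the idea of choosing augmenting paths that avoid the circuits used by earlier ones. The $\Delta$-system arguments of \cite{J2} need finite circuits. We replace them by two lemmas on the fundamental circuits of a tame matroid, applied to a single elementary submodel. The proof of Theorem~\ref{thm:wild} adapts the recursive construction of uniform matroids by Bowler and Geschke \cite{BG}, and borrows from \cite{OA} the idea of forcing an ordinal to decrease along a ray of uniform matroids.

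Section~\ref{sec:notation} fixes the notation. Theorem~\ref{thm:main} and its corollaries are proved in Section~\ref{sec:proof}, and Theorem~\ref{thm:wild} in Section~\ref{sec:wild}. Section~\ref{sec:outlook} describes what remains open.

\section{Notation}\label{sec:notation}
Paths are finite and directed, and may consist of a single vertex. An edge is an ordered pair, written $uv$. We abbreviate $Y\cup\{e\}$ and $Y\setminus\{e\}$ to $Y+e$ and $Y-e$. The order type of a set $Y$ of ordinals is $\otp(Y)$.

Matroids are understood in the sense of \cite{BDKPW}. For a matroid $M$ on $E$, we write $M\res Y$ for the restriction to $Y$, $M^*$ for the dual, and $M.Y:=M/(E\setminus Y)=(M^*\res Y)^*$. The \emph{rank} $r(M)$ is the least size of a base. A matroid is \emph{finitary} if its circuits are finite, and \emph{uniform} if every set is independent or spanning. We use the following standard facts without comment. An element $e\notin Y$ is in $\spn_M(Y)$ exactly if $Y+e$ includes a circuit through $e$. The closure operator $\spn_M$ has the exchange property. A circuit and a cocircuit never share exactly one element. Every circuit (cocircuit) of a minor of $M$ is included in a circuit (cocircuit) of $M$.

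Given a base $T$ of $M$ and $e\in E\setminus T$, let $\Gamma(e)\subseteq T$ be the fundamental circuit of $e$ with $e$ removed. Thus a set $Y\subseteq T$ spans $e$ exactly if $\Gamma(e)\subseteq Y$. For $f\in T$ let $\Gamma^*(f):=\{e\in E\setminus T: f\in\Gamma(e)\}$, so that $\Gamma^*(f)+f$ is a cocircuit. For sets, $\Gamma(Y)$ and $\Gamma^*(Y)$ denote the corresponding unions. Passing to $M^*$ and its base $E\setminus T$ interchanges $\Gamma$ and $\Gamma^*$.

A \emph{partial packing} of two matroids $M_1,M_2$ on $E$ is a triple $(W,S_1,S_2)$, where $S_1$ and $S_2$ are disjoint subsets of $W\subseteq E$ and $S_i$ spans $W$ in $M_i$ for $i=1,2$. These are the waves of \cite{BC}.

An \emph{elementary submodel} is an elementary submodel $\cE$ of $H(\Theta)$ for a sufficiently large regular $\Theta$; see \cite{So}. Finite subsets of $\cE$ are elements of $\cE$, and countable elements of $\cE$ are subsets of $\cE$. If $\lambda+1\subseteq\cE$, then every element of $\cE$ of size at most $\lambda$ is a subset of $\cE$.

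\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
Most of the work goes into the following symmetric statement.

\begin{theorem}\label{thm:sym}
Let $M_1,M_2$ be tame matroids on $E$ with bases $T_1,T_2$. Put $U:=E\setminus(T_1\cup T_2)$ and $\lambda:=|T_1\cap T_2|$. Then there is a partial packing $(W,S_1,S_2)$ such that all but at most $\lambda$ elements of $U$ lie in $W\setminus(S_1\cup S_2)$.
\end{theorem}

For finite $\lambda$ this is the classical augmenting path argument, which works for all matroids. Start with the disjoint independent sets $I_1:=T_1\setminus T_2$ and $I_2:=T_2$, for which $r(M_1/I_1)+r(M_2/I_2)=\lambda$. Draw an arc from $e$ to $f$ if, for some $i$, we have $e\notin I_i$ and $I_i+e$ includes an $M_i$-circuit through $e$ and $f$. Let $W$ be the set of elements reachable from $E\setminus(I_1\cup I_2)$. If $I_i$ spans $W$ in $M_i$ for both $i$, then $(W,I_1\cap W,I_2\cap W)$ is a partial packing. Otherwise take a shortest path from $E\setminus(I_1\cup I_2)$ to an element not spanned by some $I_i$. Exchanging along this path keeps the two sets disjoint and independent and preserves their spans \cite[Section 2.2]{BC}. It also frees the last element, which we add to $I_i$. The union $I_1\cup I_2$ gains exactly one element, and $r(M_1/I_1)+r(M_2/I_2)$ drops by one. After at most $\lambda$ augmentations we obtain the required partial packing. Note that $S_1\setminus T_1$ is finite in this case.

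\subsection{Preparations}
In this subsection $M$ is a tame matroid on $E$ with a base $T$, and $\cE$ is an elementary submodel containing $M$ and $T$. The set $\Gamma(e)\cap\cE$ may be infinite, but it is always covered by finitely many fundamental circuits from $\cE$.

\begin{lemma}\label{lem:trace}
For every $e\in E\setminus T$ there is a finite $Y\subseteq (E\setminus T)\cap\cE$ with $\Gamma(e)\cap\cE\subseteq\Gamma(Y)$.
\end{lemma}
\begin{proof}
Suppose not. We choose $f_n,e_n\in\cE$ for $n<\omega$ recursively. First pick $f_n\in(\Gamma(e)\cap\cE)\setminus\Gamma(\{e_0,\dots,e_{n-1}\})$. Then, by elementarity, pick $e_n\in(E\setminus T)\cap\cE$ with $f_0,\dots,f_n\in\Gamma(e_n)$. Thus $f_m\in\Gamma(e_n)$ exactly if $m\le n$, and in particular $e_n\ne e$.

Let $P:=T\setminus\{f_n:n<\omega\}$. By induction, $P\cup\{e_0,\dots,e_n\}$ spans $f_n$. Hence $P\cup\{e_n:n<\omega\}$ spans $T$ and therefore $e$. Take a circuit witnessing this. All the $e_n$ lie in the cocircuit $\Gamma^*(f_0)+f_0$, so the circuit contains only finitely many of them. For some $n$ we obtain
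\[ e\in\spn(P\cup\{e_0,\dots,e_n\})\subseteq\spn(T-f_{n+1}), \]
contrary to $f_{n+1}\in\Gamma(e)$.
\end{proof}

\begin{lemma}\label{lem:rank}
Let $y\in T$, and let $K\subseteq\Gamma(Y)$ for some finite $Y\subseteq E\setminus T$.
\begin{enumerate}[label=(\roman*)]
\item The matroid $(M/(T\setminus K))\res\Gamma^*(y)$ is finitary and all its bases are countable.
\item There is a countable $K_0\subseteq K$ such that, for every $e\in\Gamma^*(y)$, if $\Gamma(e)$ meets $K$, then it meets $K_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The matroid in (i) is finitary because its ground set lies in a cocircuit of $M$. Let $J$ be any of its bases. Extend $(T\setminus K)\cup J$ to a base $T'=(T\setminus K_0)\cup J$ of $M$, where $K_0\subseteq K$. Consider the minor
\[ M':=\bigl(M/(T\setminus(K_0+y))\bigr)\res(J\cup K_0\cup\{y\}). \]
Both $K_0+y$ and $J_0:=(J+y)\setminus K_0$ are bases of $M'$, and the complement of $J_0$ is $K_0$. Form a bipartite graph by joining each $f\in K_0$ to the other elements of its fundamental circuit on $J_0$ in $M'$. The set $J_0$ lies in a cocircuit of $M$, and $K_0$ is covered by finitely many circuits of $M$. By tameness the graph is locally finite, so the vertex set $Z$ of the component of $y$ is countable.

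No circuit $C$ of $M'$ meets both $Z$ and its complement. Indeed, $J_0\cap Z$ spans $Z$, so $J_0\setminus Z$ is independent in $M'/Z$. For such a $C$ the set $(C\cap Z)\cup(J_0\setminus Z)$ would therefore be independent. This is impossible, because $J_0\setminus Z$ spans $C\setminus Z$.

For $e\in J$, the fundamental circuit of $e$ on $K_0+y$ in $M'$ contains $y$. Hence $J\subseteq Z$. No element of $K_0$ is a loop of $M'$, so each has a neighbour in $J_0\subseteq Z$. Thus $J$ and $K_0$ are countable, which proves (i).

Suppose that $e\in\Gamma^*(y)$ and $\Gamma(e)\cap K_0=\emptyset$. Then $\Gamma(e)\subseteq T'$, so $\Gamma(e)+e$ is also the fundamental circuit of $e$ on $T'$. The subset $(T\setminus K)\cup J$ of $T'$ spans $e$, and hence $\Gamma(e)\cap K=\emptyset$. This proves (ii).
\end{proof}

\begin{corollary}\label{cor:skew}
Let $y\in T$, $x\in E\setminus T$ and $K\subseteq T$ all be elements of $\cE$. If $q\in\Gamma^*(y)$ and $\Gamma(q)\cap\cE\subseteq K$, then $\Gamma(q)\cap\Gamma(x)\subseteq K$.
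\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:rank}(ii) to $y$ and $\Gamma(x)\setminus K$. By elementarity the countable set $K_0\subseteq\Gamma(x)\setminus K$ can be chosen in $\cE$. Then $K_0\subseteq\cE\setminus K$, so $\Gamma(q)$ misses $K_0$ and therefore misses $\Gamma(x)\setminus K$.
\end{proof}

\begin{observation}\label{obs:chain}
A finitary matroid whose bases are countable has no strictly increasing and no strictly decreasing $\omega_1$-sequence of flats.
\end{observation}
\begin{proof}
Otherwise pick an element from the difference of each two consecutive flats. No finite circuit consists of such elements, so they form an uncountable independent set.
\end{proof}

\subsection{Routes and their copies}
We return to Theorem~\ref{thm:sym} and assume that $\lambda$ is infinite. The symbols $\Gamma_i$, $\Gamma_i^*$ and $\spn_i$ refer to $M_i$ and $T_i$. Fix an elementary submodel $\cE$ of size $\lambda$ with $\lambda+1\subseteq\cE$ and $M_1,M_2,T_1,T_2\in\cE$. Then $T_1\cap T_2\subseteq\cE$.

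A \emph{type} is a triple $\tau=(i,E_\tau,K_\tau)$, where $i\in\{1,2\}$ is called its \emph{index}, of one of the following two kinds:
\begin{itemize}
\item $E_\tau=E\setminus T_i$ and $K_\tau=\emptyset$ (the \emph{trivial} type of index $i$);
\item $E_\tau=\Gamma_i^*(y)$ and $K_\tau=\Gamma_i(Y)$, where $y\in T_i\cap\cE$ and $Y\subseteq(E\setminus T_i)\cap\cE$ is finite.
\end{itemize}
Every type is an element of $\cE$, so there are at most $\lambda$ types. We put
\[ M_\tau:=(M_i/(T_i\setminus K_\tau))\res E_\tau,\qquad \Gamma_\tau(e):=\Gamma_i(e)\setminus K_\tau\quad(e\in E_\tau). \]
If $\tau$ is trivial, then $M_\tau$ has rank zero. Together with Lemma~\ref{lem:rank}(i), this shows that Observation~\ref{obs:chain} applies to every $M_\tau$.

\begin{observation}\label{obs:span}
Let $\tau$ have index $i$, let $Y\subseteq E_\tau$ and let $p\in\spn_{M_\tau}(Y)$. Then $p\in\spn_i(Y\cup\Gamma_\tau(Y)\cup\Gamma_\tau(p))$.
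\end{observation}
\begin{proof}
We may assume $p\notin Y$. Take an $M_i$-circuit $C$ with $p\in C\subseteq Y\cup(T_i\setminus K_\tau)\cup\{p\}$. For each $f\in C\cap T_i$, the cocircuit $\Gamma_i^*(f)+f$ meets $C$ in a second element, which lies in $Y+p$. So $f\in\Gamma_\tau(Y+p)$.
\end{proof}

We say that $e$ \emph{has type} $\tau$ if $e\in E_\tau$ and $\Gamma_\tau(e)+e$ is disjoint from $\cE$. An element may have many types. By Lemma~\ref{lem:trace}, every $e\in E\setminus(T_i\cup\cE)$ has a type of index $i$.

A \emph{route} is a sequence $(p_0,\tau_0,\dots,p_n,\tau_n)$ in which $p_0\in U$, each $p_j$ has type $\tau_j$, and $p_{j+1}\in\Gamma_{\tau_j}(p_j)$ for $j<n$. Let $W$ be the set of elements lying on routes. The next observation follows from the existence of types and from $T_1\cap T_2\subseteq\cE$.

\begin{observation}\label{obs:W}
We have $U\setminus\cE\subseteq W\subseteq E\setminus\cE$. If a pair $(p,\tau)$ occurs in a route, then $\Gamma_\tau(p)\subseteq W$. For every $e\in W\setminus T_i$ there is a route ending with a pair $(e,\tau)$ in which $\tau$ has index $i$.
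\end{observation}

The following lemma plays the role of popularity. The sets $\Gamma_\sigma(q)$ that have to be avoided may be as large as $E$, so a counting argument would not suffice.

\begin{lemma}\label{lem:key}
Let $(p_0,\tau_0,\dots,p_n,\tau_n)$ be a route and let $\Phi$ be a flat of $M_{\tau_n}$ with $p_n\notin\Phi$. Let $Z\subseteq E$ with $|Z|\le\lambda$, and let $\mathcal{Q}$ be a set of at most $\lambda$ pairs $(q,\sigma)$ such that $q$ has type $\sigma$. Then there is a route $(t_0,\tau_0,\dots,t_n,\tau_n)$ such that $t_n\notin\Phi$ and no $t_j$ belongs to $Z\cup\bigcup_{(q,\sigma)\in\mathcal{Q}}\Gamma_\sigma(q)$.
\end{lemma}
\begin{proof}
For $1\le j\le n$, let $i(j)$ be the index of $\tau_{j-1}$, so that $p_j\in T_{i(j)}$. We define sets $C_j,D_j\in\cE$ with
\begin{equation}\label{eq:CD}
p_j\in C_j\quad\text{and}\quad\Gamma^*_{i(j)}(p_j)\cap\cE\subseteq D_j.
\end{equation}
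If $\Gamma^*_{i(j)}(p_j)\cap\cE$ is empty, let $C_j:=E$ and $D_j:=\emptyset$. Otherwise pick an element $x_j$ of it and let $C_j:=\Gamma_{i(j)}(x_j)$. In this case the dual of Lemma~\ref{lem:trace} gives a finite $F_j\subseteq T_{i(j)}\cap\cE$ for which $D_j:=\Gamma^*_{i(j)}(F_j)$ satisfies \eqref{eq:CD}.

A \emph{candidate} is a tuple $(t_0,\dots,t_n)$ such that $t_0\in U$, $t_j\in E_{\tau_j}$ for all $j$, and $t_j\in\Gamma_{\tau_{j-1}}(t_{j-1})\cap C_j$ for $j\ge1$. An \emph{obstacle} is a tuple $O=(Q_0,\dots,Q_n)$ of subsets of $E$ of size at most $\lambda$, with $Q_j\cap(T_{i(j)}\cup D_j)=\emptyset$ for $j\ge1$. The candidate \emph{avoids} $O$ if
\[ (\Gamma_{\tau_j}(t_j)+t_j)\cap Q_0=\emptyset\ \text{ for all } j,\qquad t_j\notin\Gamma_{i(j)}(Q_j)\ \text{ for } j\ge1. \]
All parameters in these definitions belong to $\cE$. The coordinates of an obstacle in $\cE$ are subsets of $\cE$. So by \eqref{eq:CD}, the tuple $(p_0,\dots,p_n)$ is a candidate avoiding every obstacle in $\cE$.

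Let $\Phi_O$ be the flat of $M_{\tau_n}$ spanned by the last entries of the candidates that avoid $O$. Enlarging $O$ can only shrink $\Phi_O$, and obstacles are closed under coordinatewise countable unions. By Observation~\ref{obs:chain}, there is therefore an obstacle $O^*$ with $\Phi_{O^*}\subseteq\Phi_O$ for all $O$. By elementarity we may take $O^*\in\cE$. It follows that $p_n\in\Phi_O$ for \emph{every} obstacle $O$.

Let $Q_0:=Z\cup(E\cap\cE)$. For $j\ge1$, let $Q_j$ consist of those $q\notin D_j$ for which $(q,\sigma)\in\mathcal{Q}$ for some $\sigma$ of index $i(j)$. This defines an obstacle $O$. Since $p_n\in\Phi_O\setminus\Phi$, some candidate $(t_0,\dots,t_n)$ with $t_n\notin\Phi$ avoids $O$. By the choice of $Q_0$, the sequence $(t_0,\tau_0,\dots,t_n,\tau_n)$ is a route that misses $Z$.

Suppose that $t_j\in\Gamma_\sigma(q)$ for some $(q,\sigma)\in\mathcal{Q}$. As $t_0\in U$ and $t_j\notin T_1\cap T_2$, we have $j\ge1$, and $\sigma$ has index $i(j)$. The candidate avoids $O$, so $q\notin Q_j$ and hence $q\in D_j$. Thus $q\in\Gamma^*_{i(j)}(y)$ for some $y\in F_j$, and $t_j\in C_j=\Gamma_{i(j)}(x_j)$. Corollary~\ref{cor:skew} now gives $t_j\in K_\sigma$, which contradicts $t_j\in\Gamma_\sigma(q)$.
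\end{proof}

\subsection{The partial packing}\label{sub:packing}
We choose routes $P_\xi$ by transfinite recursion. At step $\xi<\lambda^+$, let $Y_\tau^\xi$ be the set of last elements of those $P_\eta$ with $\eta<\xi$ whose last type is $\tau$. Call a route ending with $(p,\tau)$ \emph{open} at this step if $p\notin\spn_{M_\tau}(Y^\xi_\tau)$. If no route is open, we stop.

Otherwise take a shortest open route, with last type $\tau$ say. Apply Lemma~\ref{lem:key} to it with $\Phi=\spn_{M_\tau}(Y_\tau^\xi)$, with $\mathcal{Q}$ the set of pairs occurring in the earlier routes, and with $Z$ any set of size at most $\lambda$ that contains all elements of the earlier routes. We obtain a shortest open route $P_\xi=(p_0,\tau_0,\dots,p_n,\tau_n)$. It has the following properties, the last two by minimality.
\begin{enumerate}[label=(R\arabic*)]
\item $P_\xi$ is disjoint from the earlier routes, and from $\Gamma_\sigma(q)$ for every pair $(q,\sigma)$ occurring in them.
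\item $p_j\in\spn_{M_{\tau_j}}(Y^\xi_{\tau_j})$ for $j<n$.
\item $p_k\notin\Gamma_{\tau_j}(p_j)$ for $k>j+1$. In particular, the $p_j$ are distinct.
\end{enumerate}
By Observation~\ref{obs:chain}, each type is the last type of only countably many chosen routes. There are at most $\lambda$ types, so the recursion stops at some step $\theta<\lambda^+$.

Let $S_i$ consist of the elements that occur in a chosen route with a type of index $i$, together with the elements of $T_i\cap W$ that lie on no chosen route. Then $S_1$ and $S_2$ are disjoint subsets of $W$. Every element of $U$ outside $\cE$ and the chosen routes belongs to $W\setminus(S_1\cup S_2)$. The next lemma therefore completes the proof of Theorem~\ref{thm:sym}.

\begin{lemma}
$W\subseteq\spn_i(S_i)$ for $i=1,2$.
\end{lemma}
\begin{proof}
We first show that $S_i$ spans $T_i\cap W$. An element $f\in(T_i\cap W)\setminus S_i$ is the entry $p_{j+1}$ of some $P_\xi$, where $\tau:=\tau_j$ has index $i$. We use induction on $(\xi,j)$ in the lexicographic order. Put
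\[ p:=p_j,\qquad Y:=Y^\xi_\tau,\qquad R:=Y\cup\Gamma_\tau(Y)\cup(\Gamma_\tau(p)-f). \]
By (R2) and Observation~\ref{obs:span}, $p\in\spn_i(R+f)$. We have $f\notin K_\tau$, and $f\notin\Gamma_\tau(Y)$ by (R1). Hence $f\notin\Gamma_i(Y)$, so $R\subseteq\spn_i(T_i-f)$. As $f\in\Gamma_i(p)$, it follows that $p\notin\spn_i(R)$. The exchange property yields $f\in\spn_i(R+p)$.

Now $Y+p\subseteq S_i$, and the other elements of $R$ lie in $T_i\cap W$ by Observation~\ref{obs:W}. By (R1) and (R3), each of them lies on no chosen route, or on a route chosen before $P_\xi$, or before $f$ on $P_\xi$. By induction $S_i$ spans all of them, and so it spans $f$.

Finally, let $e\in W\setminus T_i$ and take a route ending with $(e,\tau)$, where $\tau$ has index $i$. This route is not open at step $\theta$. By Observations~\ref{obs:span} and~\ref{obs:W},
\[ e\in\spn_i(Y_\tau^\theta\cup(T_i\cap W))\subseteq\spn_i(S_i).\qedhere \]
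\end{proof}

\subsection{From the partial packing to a wave}
We now prove Theorem~\ref{thm:main}. Let $V$ be the vertex set of $D$. Add two vertices $s$ and $t$, the edges $sa$ for $a\in A$ and $bt$ for $b\in B$, and a loop $vv$ for each $v\in V$. Let $E$ be the resulting edge set.

Let $M_1$ be the direct sum of a copy of $M$ on the edges entering $t$ and, for each $v\in V$, the uniform matroid of rank one on the edges entering $v$. Define $N'$ in the same way from a copy of $N$ on the edges leaving $s$ and from the edges leaving each $v\in V$. Put $M_2:=(N')^*$. Both $M_1$ and $M_2$ are tame.

A \emph{piece} is either the edge set of a path of $\cP$ prolonged to $s$ and $t$, or a singleton $\{vv\}$ where $v\in V$ lies on no path of $\cP$. Let $I$ be the union of the pieces. Each $v\in V$ has exactly one ingoing edge $v^-$ and one outgoing edge $v^+$ in $I$. They lie in the same piece, which we call the piece of $v$. Take a base $J_M$ of $M/\ter(\cP)$ of size $\lambda:=r(M/\ter(\cP))$. Then
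\[ T_1:=I\cup\{bt:b\in J_M\},\qquad T_2:=E\setminus(I\cup\{sa:a\in J\}) \]
are bases of $M_1$ and $M_2$, with $|T_1\cap T_2|=\lambda$ and $U=\{sa:a\in J\}$. Let $(W,S_1,S_2)$ be given by Theorem~\ref{thm:sym}. By duality, $W\setminus S_2$ is independent in $N'.W$. In particular:
\begin{itemize}
\item[$(*)$] If $v\in V$ has an outgoing edge in $S_1$, then it has only one, and all edges leaving $v$ lie in $W$.
\end{itemize}

\begin{claim}\label{clm:ray}
The partial packing can be chosen so that there are no distinct $v_0,v_1,\ldots\in V$ with $v_{k+1}v_k\in S_1$ for all $k<\omega$.
\end{claim}
\begin{proof}
If $\lambda$ is finite, this holds because $S_1\setminus I$ and all pieces are finite. Let $\lambda$ be infinite. In each step of the recursion of Subsection~\ref{sub:packing}, include in $Z$ all pieces met by earlier routes. Then each piece is met by at most one chosen route.

Suppose that such vertices exist, and let $uv=v_{k+1}v_k\notin I$ with $k\ge1$. Then $uv$ is an entry $p_j$ of a chosen route, where $\tau_j$ has index $1$ and $j\ge1$. The only $e$ with $uv\in\Gamma_2(e)$ is $u^+$, so $p_{j-1}=u^+$. By $(*)$ the loop $vv$ is in $W$, so $v\notin\cE$ and hence $v^-\notin\cE$. Since $\Gamma_1(uv)=\{v^-\}$, the type $\tau_j$ is trivial. A route whose last type is trivial is never open, so the route continues with $p_{j+1}=v^-$.

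Thus, for $k\ge1$, the pieces of $v_k$ and $v_{k+1}$ coincide or are met by the same chosen route. So all these vertices lie on one piece, or on the finitely many pieces met by a single route. This is impossible, as pieces are finite.
\end{proof}

Let $H$ be a base of $M_1\res S_1$. Let $V^-$ and $V^+$ be the sets of those $v\in V$ that have an ingoing, respectively outgoing, edge in $H$. In each case the edge is unique. Since $H$ spans $W$ in $M_1$, every edge of $W$ has its head in $V^-+t$. Applying this to loops and using $(*)$ gives $V^+\subseteq V^-$. Also, $X:=\{a\in A:sa\in W\}$ is a subset of $V^-$.

Put $B':=\{b\in B:bt\in H\}$ and $S:=(V^-\setminus V^+)\cup B'$. From each vertex of $S$, follow $H$ backwards. These walks are disjoint and repeat no vertex, so by Claim~\ref{clm:ray} they reach $s$. Omitting $s$, we obtain a set $\cH$ of disjoint paths of $D$ that start in $X$ and satisfy $\ter(\cH)=S$.

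An $XB$-path that misses $S$ starts in $V^+$, and by $(*)$ it stays in $V^+$. For its last vertex $b$ we then have $bt\in W$, so $b\in\spn_M(B')$. Thus the second condition in the definition of a wave holds. Among the paths of $\cH$ ending in $B$, keep only those ending in a fixed base of $M\res(B\cap S)$. The condition remains true, because the vertices of $B$ have no outgoing edges in $D$.

Finally, let $J':=\{a\in J:sa\in W\setminus(S_1\cup S_2)\}$. Then $J'\subseteq X\setminus\ini(\cH)$ and $|J\setminus J'|\le\lambda$. Since $W\setminus S_2$ is independent in $N'.W$, the set $\ini(\cH)\cup J'$ is independent in $N.X$. This proves Theorem~\ref{thm:main}.

\subsection{Proof of Corollaries \ref{cor:web} and \ref{cor:matroid}}
For Corollary~\ref{cor:web}, let $M$ and $N$ be free, so that $J=A\setminus\ini(\cP)$. Then $\ter(\cH)$ meets every $XB$-path. Add the vertices of $A\setminus X$ to $\cH$ as trivial paths. The result links a subset of $A\setminus J'$ onto an $AB$-separator.

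For Corollary~\ref{cor:matroid}, let $D$ be edgeless, let $A=B$ be the common ground set, and regard $I$ as a set of trivial paths. The set $H:=\ini(\cH)$ is $M$-independent and $X\subseteq\spn_M(H)$. Hence $H\cup J'$, being independent in $N.X$, is independent in $N.\spn_M(H)$. As $J'$ is nonempty and disjoint from $H$, the pair is hindered.

\section{Proof of Theorem \ref{thm:wild}}\label{sec:wild}
Throughout this section we assume $2^{\aleph_0}=\aleph_1$ and $2^{\aleph_1}=\aleph_2$. The example consists of countably many rays of uniform matroids attached to one central uniform matroid. To be spanned, a ray needs uncountably many elements from the centre. The centre has uncountably many elements to spare, but it cannot give uncountably many to every ray at once.

\subsection{Uniform matroids from valuations}
A \emph{valuation} on a set $E$ of size $\aleph_1$ assigns to each $Y\subseteq E$ an ordinal $v(Y)\le\omega_1+1$, subject to the following conditions.
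\begin{enumerate}[label=(V\arabic*)]
\item $v(Y\cup Z)=\max\{v(Y),v(Z)\}$.
\item $v(Y)=0$ exactly if $Y$ is finite, and $v(Y)<\omega_1$ exactly if $Y$ is countable.
\item Let $1\le d<v(Y)$, and let $\cF$ be a family of at most $|d|+\aleph_0$ sets of value at most $d$. Then there is a $G\subseteq Y$ with $v(G)=d$ and $v(G\setminus F)=d$ for all $F\in\cF$.
\item For countable $Y$, the family $\{Z\subseteq Y:v(Z)=v(Y)\}$ is comeagre in $2^Y$.
\end{enumerate}

\begin{lemma}\label{lem:uniform}
Let $v$ be a valuation on $E$. Let $T\subseteq E$ be infinite, with infinite complement and with $v(T)\le\omega_1$. Then $T$ is a base of a uniform matroid on $E$ in which any two bases $Y,Z$ satisfy $v(Y\setminus Z)=v(Z\setminus Y)$ and $|Y\setminus Z|=|Z\setminus Y|$.
\end{lemma}

We need some terminology for the proof. The \emph{distance} of $Y$ and $Z$ is $v(Y\sd Z)$. Write $Y\prec Z$ if $v(Y\setminus Z)<v(Z\setminus Y)$. This relation is transitive. Indeed, if $X\prec Y\prec Z$ and $d=\max\{v(Y\setminus X),v(Z\setminus Y)\}$, then (V1) gives $v(X\setminus Z)<d\le v(Z\setminus X)$. Another consequence of (V1) is:
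\begin{itemize}
\item[$(\dagger)$] If $v(Y\sd Y')<v(Y\sd Z)$, then $Y\prec Z\Leftrightarrow Y'\prec Z$ and $Z\prec Y\Leftrightarrow Z\prec Y'$.
\end{itemize}
A family is \emph{balanced} if it is a $\prec$-antichain. For $I\subseteq X$, the \emph{interval} $[I,X]$ consists of the sets between $I$ and $X$. It is \emph{admissible} for a family $\cA$ if no $A\in\cA$ satisfies $A\prec I$ or $X\prec A$.

\begin{claim}\label{clm:extend}
Let $[I,X]$ be admissible for a nonempty balanced family $\cA$, and let $d$ be the least distance of a member of $\cA$ from $I$ or from $X$. If $d\le\omega_1$ and $|\cA|\le|d|+\aleph_0$, then $\cA\cup\{Y\}$ is balanced for some $Y\in[I,X]$.
\end{claim}
\begin{proof}
Complementation preserves distances and reverses $\prec$. We may therefore assume that some $A_1\in\cA$ has distance $d$ from $I$. If $A\in\cA$ has distance greater than $d$ from $I$, then, by $(\dagger)$ and comparison with $A_1$, it is $\prec$-incomparable with every set at distance at most $d$ from $I$. We shall choose $Y$ within this distance, so only the family $\cA'$ of members at distance exactly $d$ from $I$ matters. By admissibility and the choice of $d$,
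\begin{equation}\label{eq:adm}
v(A\setminus I)=d\quad\text{and}\quad v(X\setminus A)\ge d\qquad(A\in\cA').
\end{equation}
If $v(I\setminus A)=d$ for all $A\in\cA'$, take $Y=I$. Otherwise $d\ge1$, and $v(X\setminus I)\ge d$ by \eqref{eq:adm}. If $v(X\setminus I)=d$, let $G:=X\setminus I$. If not, obtain $G\subseteq X\setminus I$ from (V3) with $\cF=\{A\setminus I:A\in\cA'\}$. In both cases $v(G)=d$ and
\begin{equation}\label{eq:G}
v((I\cup G)\setminus A)=d\qquad(A\in\cA').
\end{equation}

Consider those sets $G\cap A$ and $G\setminus A$, for $A\in\cA'$, that have value $d$. Some $Z\subseteq G$ splits each of them into two parts of value $d$. For $d<\omega_1$ this follows from (V4) and the Baire category theorem. For $d=\omega_1$ we only have to split at most $\aleph_1$ uncountable sets into uncountable parts, which a recursion of length $\omega_1$ achieves. Let $Y:=I\cup Z$. By \eqref{eq:adm} and \eqref{eq:G}, we have $v(A\setminus Y)=d=v(Y\setminus A)$ for all $A\in\cA'$.
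\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:uniform}]
The \emph{class} of a set consists of all sets that differ from it in countably many elements. There are $\aleph_2$ intervals, and each class has size $\aleph_1$.

Start with the family $\{T\}$ and go through all intervals in $\omega_2$ steps. If the current interval $[I,X]$ is admissible and meets the class of no current member, add a set from it by Claim~\ref{clm:extend}. The claim applies with $d=\omega_1$, because admissibility gives $v(I\sd T)=v(T\setminus I)\le\omega_1$. We end with a balanced family $\mathcal{R}$ whose members lie in distinct classes. Every interval admissible for $\mathcal{R}$ meets one of these classes.

Next, for each $R\in\mathcal{R}$, start with $\{R\}$ and go through the intervals inside the class of $R$ in $\omega_1$ steps. Apply Claim~\ref{clm:extend} to each one that is admissible for the current countable family. Call the resulting family $\cA_R$, and let $\cA:=\bigcup_{R\in\mathcal{R}}\cA_R$. By $(\dagger)$, the family $\cA$ is balanced.

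We show that every interval $[I,X]$ admissible for $\cA$ meets $\cA$. It contains a set $Y$ in the class of some $R\in\mathcal{R}$. If $Y\setminus I$ is countable, let $I':=I$. Otherwise use (V3) to choose a countable $G\subseteq Y\setminus I$ with $v(G)>v(Y\sd R)$, and let $I':=Y\setminus G$; then $I'\prec R$. Symmetrically, choose $X'\in[Y,X]$ in the class of $R$ with $X'=X$ or $R\prec X'$. By transitivity, $[I',X']$ is admissible for $\cA_R$, so it contains a member of $\cA_R$.

It follows that for all $I\subseteq X$, some member of $\cA$ is $\subseteq$-comparable with both $I$ and $X$. Indeed, if $A\prec I$ for some $A\in\cA$, then $[\emptyset,I]$ is admissible. If $X\prec A$ for some $A\in\cA$, then $[X,E]$ is admissible. Otherwise $[I,X]$ is admissible.

All members of $\cA$ are infinite with infinite complement, since they are $\prec$-incomparable with $T$. Choose representatives of the members of $\cA$ modulo finite differences, with $T$ among them. Let $\mathcal{B}$ consist of the sets $Y$ with $|Y\setminus A|=|A\setminus Y|<\aleph_0$ for some representative $A$. Then $\mathcal{B}$ is balanced, and $|Y\setminus Z|=|Z\setminus Y|$ for $Y,Z\in\mathcal{B}$ by (V2). In particular, $\mathcal{B}$ is a $\subseteq$-antichain. It is closed under single exchanges, so the base exchange axiom holds.

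Given $I\subseteq X$, take $A\in\cA$ that is $\subseteq$-comparable with both. Adding, or removing, a suitable finite number of elements turns $A$ into a member of $\mathcal{B}$. When adding, take elements from $I$ first, then from $X$, then from $E$; when removing, use the reverse order of preference. The resulting member of $\mathcal{B}$ is still comparable with $I$ and $X$. Hence, if $I$ is included in a member of $\mathcal{B}$ and $X$ is not, then $[I,X]$ meets $\mathcal{B}$. This verifies the maximality axiom of \cite{BDKPW}, so $\mathcal{B}$ is the set of bases of a matroid. The case $I=X$ shows that the matroid is uniform.
\end{proof}

\subsection{The matroids along the rays}
We define two valuations on $\omega_1$. Let $o(\emptyset):=0$, and for $Y\neq\emptyset$ let $o(Y)$ be the largest $\alpha$ with $\omega^\alpha\le\otp(Y)$, in ordinal exponentiation.

For each countable limit ordinal $\delta>0$, fix a partition of $\delta$ into consecutive bounded intervals $L_{\delta,n}$ ($1\le n<\omega$), and a strictly increasing map $\rho_\delta$ from $\delta+1$ into the real interval $(0,1)$. If $Y\cap\delta$ is bounded in $\delta$, let $w_\delta(Y):=0$. Otherwise let $w_\delta(Y)$ be the least $\alpha$ with $1\le\alpha\le\delta$ and
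\[ \limsup_{n\to\infty}\ |Y\cap L_{\delta,n}|\cdot n^{-\rho_\delta(\alpha)}<\infty, \]
or $\delta+1$ if there is none. Here infinite sets have size $\infty$. Put $w(Y):=\sup_\delta w_\delta(Y)$.

\begin{lemma}\label{lem:ow}
Both $o$ and $w$ are valuations. If $2\le\alpha<\omega_1$ and $o(Y)\ge\alpha$, then $w(Y)>\alpha$.
\end{lemma}
\begin{proof}
For the last statement, let $\delta\ge\alpha$ be the supremum of the first $\omega^\alpha$ elements of $Y$. Every tail of $Y\cap\delta$ has order type greater than $\omega$. So infinitely many of the sets $Y\cap L_{\delta,n}$ are infinite, and $w_\delta(Y)=\delta+1$.

Condition (V2) is now clear for both functions. Condition (V1) holds for every $w_\delta$, and hence for $w$. For $o$ it is the familiar fact that a union of two sets of order type less than $\omega^\alpha$ has order type less than $\omega^\alpha$.

For (V4), let $Y$ be countably infinite. Cut $Y$ into consecutive blocks of order type $\omega$ and a finite remainder. Comeagre many $Z\subseteq Y$ meet every block in an infinite set, and these satisfy $o(Z)=o(Y)$. Also, there are countably many pairs $(\delta,\alpha)$ with $\alpha<w_\delta(Y)$. For each of them, $\{Z\subseteq Y:w_\delta(Z)>\alpha\}$ is a countable intersection of open sets and contains all cofinite subsets of $Y$. This gives (V4) for $w$.

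In (V3) we have $d<\omega_1$, so we may write $\cF=\{F_k:k<\omega\}$. Put $Y_k:=Y\setminus(F_0\cup\dots\cup F_k)$. For $o$, we may assume $\otp(Y)=\omega^{d+1}$; then every tail of every $Y_k$ has this order type. Take ordinals $\alpha_k<\omega^d$ increasing to $\omega^d$. Choose sets $G_k\subseteq Y_k$ of order type $\alpha_k$, each bounded in $Y$ and above the previous ones. Every tail of $G:=\bigcup_kG_k$ has order type $\omega^d$, so $G$ is as required.

For $w$, take $\delta$ with $w_\delta(Y)>d$. Then $d\le\delta$ and $w_\delta(Y_k)>d$ for all $k$. We can therefore choose $n_0<n_1<\cdots$ and sets $G_k\subseteq Y_k\cap L_{\delta,n_k}$ of size $\lceil n_k^{\rho_\delta(d)}\rceil$. Their union $G$ has $\delta$ as its only limit point, so $w(G)=w_\delta(G)=d$. It meets each $F_k$ in a finite set.
\end{proof}

\begin{lemma}\label{lem:ray}
There is a uniform matroid $\mathsf{R}$ on the disjoint union of a left and a right copy of $\omega_1$ with the following properties.
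\begin{enumerate}[label=(\roman*)]
\item Neither side is spanning.
\item Some base consists of the right side and countably many left elements.
\item Let $Y,Z\subseteq\omega_1$ with $Y$ countable. If the left copy of $Y$ together with the right copy of $\omega_1\setminus Z$ is spanning, then $Z$ is countable and $o(Z)<o(Y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take disjoint copies $L$ and $R$ of $\omega_1$ and a further disjoint copy $R_0$ of $\omega^2$. By Lemma~\ref{lem:ow},
\[ v(Y):=\max\{o(Y\cap L),\,w(Y\cap R),\,o(Y\cap R_0)\} \]
is a valuation on their union. Apply Lemma~\ref{lem:uniform} with $T=R\cup R_0$. All bases of the resulting uniform matroid are uncountable, so $L$ includes an uncountable independent set $L'$ that is not spanning. Let $\mathsf{R}$ be the restriction to $L'\cup R$, with $L'$ identified with $\omega_1$ by its increasing enumeration.

If $Y\subseteq L'$ has order type $\omega^3$, then every superset of $Y\cup R$ is $\succ T$. So $Y\cup R$ is dependent and hence spanning. This gives (i) and (ii), and shows that the bases of $\mathsf{R}$ are bases of the original matroid. In (iii), the spanning set includes a base $T'$, and so
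\[ o(Y)\ge v(T'\setminus T)=v(T\setminus T')\ge\max\{2,w(Z)\}. \]
Thus $Z$ is countable, and $\max\{2,w(Z)\}>o(Z)$ by Lemma~\ref{lem:ow}.
\end{proof}

\subsection{The central matroid}
The next lemma is in the spirit of the non-distributivity theorem of Balcar and Vop\v{e}nka \cite{BV} for the subsets of $\omega_1$ modulo countable sets. A club is a closed unbounded subset of $\omega_1$.

\begin{lemma}\label{lem:ideals}
There are ideals $\cJ_m$ ($m<\omega$) on $\omega_1$, each containing all countable sets, such that:
\begin{enumerate}[label=(\roman*)]
\item no uncountable set belongs to every $\cJ_m$;
\item if $Y\notin\cJ_m$ and $\cF\subseteq\cJ_m$ with $|\cF|\le\aleph_1$, then there is an uncountable $G\subseteq Y$ in $\cJ_m$ that meets each member of $\cF$ in a countable set.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix injections $e_x\colon x+1\to\omega$ for $x<\omega_1$. For a club $C$ and $x\ge\min C$, let $C(x)$ be the largest element of $C$ not exceeding $x$. Put $A(C,m):=\{x\ge\min C:e_x(C(x))=m\}$. Let $Y\in\cJ_m$ if there is a club $C_Y$ such that $Y\cap A(C,m)$ is countable for every club $C\subseteq C_Y$. Part (i) holds because countably many clubs intersect in a club $C$, and the sets $A(C,m)$ cover a tail of $\omega_1$.

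For (ii), let $C_0$ be a diagonal intersection of the clubs $C_F$ for $F\in\cF$. Choose a club $C\subseteq C_0$ for which $Y':=Y\cap A(C,m)$ is uncountable. Each $C_F$ includes a tail of $C$, and passing to a tail changes $A(C,m)$ only by a countable set. Hence $Y'\cap F$ is countable for all $F\in\cF$.

The set $\{C(x):x\in Y'\}$ is uncountable, so it has an uncountable non-stationary subset $S$. Let $G:=\{x\in Y':C(x)\in S\}$. If a club $C'$ misses $S$, then $C'(x)\ne C(x)$ for all $x\in G$ with $x\ge\min C'$. So $G\cap A(C',m)=\emptyset$, and therefore $G\in\cJ_m$.
\end{proof}

The \emph{columns} of a set $Y\subseteq\omega\times\omega_1$ are the sets $Y_k:=\{x:(k,x)\in Y\}$.

\begin{lemma}\label{lem:centre}
There is a uniform matroid $\mathsf{C}$ on $\omega\times\omega_1$ in which $\{0\}\times\omega_1$ is a base and every independent set has a countable column.
\end{lemma}
\begin{proof}
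Fix infinite sets $K_h\subseteq\omega$, one for each function $h\colon\omega\to\omega$, with pairwise finite intersections. Let $\cJ$ be the ideal of those $Y\subseteq\omega\times\omega_1$ such that, for every $h$, we have $Y_k\in\cJ_{h(k)}$ for all but finitely many $k\in K_h$. It contains $T:=\{0\}\times\omega_1$ and all countable sets. By Lemma~\ref{lem:ideals}(i), every member of $\cJ$ has a countable column.

Fix a bijection $\pi\colon\omega\times\omega_1\to\omega_1$. Let $v(Y):=o(\pi[Y])$ for $Y\in\cJ$, and $v(Y):=\omega_1+1$ otherwise. To see that $v$ is a valuation, only (V3) with $d=\omega_1$ needs to be checked. So let $Y\notin\cJ$, and let $\cF\subseteq\cJ$ have size at most $\aleph_1$. There are $h$ and an infinite $K\subseteq K_h$ with $Y_k\notin\cJ_{h(k)}$ for $k\in K$. For these $k$, choose $G_k\subseteq Y_k$ by Lemma~\ref{lem:ideals}(ii), applied to $\{F_k:F\in\cF\}\cap\cJ_{h(k)}$. Let all other columns of $G$ be empty. Then $G\in\cJ$, because $K\cap K_{h'}$ is finite for $h'\neq h$. Each $F\in\cF$ has $F_k\in\cJ_{h(k)}$ for some $k\in K$, so $G\setminus F$ is uncountable. This verifies (V3).

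Apply Lemma~\ref{lem:uniform} to $v$ and $T$. Every base $Y$ satisfies $v(Y\setminus T)=v(T\setminus Y)\le\omega_1$, and hence belongs to $\cJ$.
\end{proof}

\subsection{The unhindered pair}
Let $M_1$ be the direct sum of $\mathsf{C}^*$ and copies $\mathsf{R}_{k,n}$ ($k,n<\omega$) of $\mathsf{R}$. Pair the elements of $\{k\}\times\omega_1$ with the corresponding left elements of $\mathsf{R}_{k,0}$. Pair the right elements of $\mathsf{R}_{k,n}$ with the corresponding left elements of $\mathsf{R}_{k,n+1}$. These pairs partition the ground set $E$. Let $M_2=M_2^*$ be the direct sum of copies of $U_{1,2}$ on the pairs.

\begin{claim}\label{clm:loose}
Every partial packing $(W,S_1,S_2)$ of $M_1,M_2$ has $W=\emptyset$.
\end{claim}
\begin{proof}
Call a summand of $M_1$ \emph{active} if $S_1$ spans it. The circuits of a uniform matroid are spanning, so every summand that meets $S_2$ is active. The partner of an element of $S_1$ must lie in $S_2$. By Lemma~\ref{lem:ray}(i), if $\mathsf{R}_{k,n}$ is active, then so are its two neighbouring summands.

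Suppose $W\ne\emptyset$. Then $S_2\ne\emptyset$, so some summand is active, and therefore $\mathsf{C}^*$ is active. Thus $(\omega\times\omega_1)\setminus S_1$ is independent in $\mathsf{C}$. By Lemma~\ref{lem:centre}, there is a $k$ such that $S_1$ contains all but countably many elements of $\{k\}\times\omega_1$. It follows that $\mathsf{R}_{k,n}$ is active for every $n$.

Let $Y_n\subseteq\omega_1$ correspond to the left elements of $\mathsf{R}_{k,n}$ that lie in $S_1$. No pair is included in $S_1$. So $Y_0$ is countable, and $S_1$ misses the right copy of $Y_{n+1}$ in $\mathsf{R}_{k,n}$. Lemma~\ref{lem:ray}(iii) now gives $o(Y_0)>o(Y_1)>\cdots$, a contradiction.
\end{proof}

Let $T_1$ be the union of the base $(\omega\setminus\{0\})\times\omega_1$ of $\mathsf{C}^*$ and the bases of the $\mathsf{R}_{k,n}$ given by Lemma~\ref{lem:ray}(ii). Exactly $\aleph_0$ pairs are included in $T_1$, and $\aleph_1$ pairs are disjoint from it. Let $T_2$ contain one element of each pair, chosen outside $T_1$ when possible. Then $|T_1\cap T_2|=\aleph_0$ and $|E\setminus(T_1\cup T_2)|=\aleph_1$.

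For either choice of $i\in\{1,2\}$, put $M:=M_i$, $N:=M_{3-i}^*$ and $I:=T_i\setminus T_{3-i}$. Then $I$ is a common independent set, $T_1\cap T_2$ is a base of $M/I$, and $E\setminus(T_1\cup T_2)$ is a base of $N/I$. The identity $|Y\setminus Z|=|Z\setminus Y|$ for bases holds in $\mathsf{R}$, $\mathsf{C}$ and $U_{1,2}$, and it is inherited by duals and direct sums. Hence all bases of $M/I$ have size $\aleph_0$ and all bases of $N/I$ have size $\aleph_1$.

Suppose that a set $H$ witnesses that $(M,N)$ is hindered. Then $W:=\spn_M(H)$ is nonempty, and $(W,H,W\setminus H)$ is a partial packing of $M,N^*$. This contradicts Claim~\ref{clm:loose} and completes the proof of Theorem~\ref{thm:wild}.

\section{Outlook}\label{sec:outlook}
Theorem~\ref{thm:main} is a theorem of ZFC, and by Theorem~\ref{thm:wild} its extension to all matroids is not provable in ZFC. We have not refuted that extension in ZFC alone. Cardinal arithmetic enters only in the proof of Lemma~\ref{lem:uniform}, where it keeps the number of earlier choices small enough for Claim~\ref{clm:extend}.

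\begin{question}
Can a pair of matroids as in Theorem~\ref{thm:wild} be constructed in ZFC?
\end{question}

\end{document}
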